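\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Large interpolation sets]{Large interpolation sets in spaces of continuous homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrer, Hern\'andez and T\'arrega proved that a non-equi\-con\-tinuous set $G$ of continuous homomorphisms from a \v Cech-complete group into a compact group contains a sequence whose pointwise closure is $\beta\omega$. We extend this to all Choquet groups and to arbitrary target groups, $G$ being pointwise relatively compact. We also strengthen the conclusion: there is a nontrivial compact group $S$ such that every $S$-valued function on the sequence is uniformly close to an evaluation. For \v Cech-complete groups we determine exactly in which cardinalities such subsets, with a compact set of evaluation points, exist. As an application, every infinite set of irreducible representations of bounded degree of a compact group contains an $I_0$-set of the same cardinality. Finally, we show in ZFC that the theorem is false for Baire groups.
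\end{abstract}

\maketitle

\section{Introduction}

A set $E$ of characters of a compact abelian group is an \emph{$I_0$-set} if each bounded function on $E$ agrees there with the Fourier transform of a discrete measure. Equivalently, the pointwise closure of $E$ is the Stone-\v Cech compactification of the discrete set $E$. The notion goes back to Hartman and Ryll-Nardzewski \cite{HRN}. Van Douwen \cite[Theorem 1.1.3]{vD} showed that every infinite set of characters contains an $I_0$-set of the same cardinality, and Graham and Hare \cite{GH12} and Yang \cite{Yang} found large subsets with stronger properties of Kronecker type. For other groups see \cite{GaHe,FHT2}.

Write $CHom(X,H)$ for the set of continuous homomorphisms from $X$ to $H$, with the topology inherited from $H^X$. The result that we improve is \cite[Theorem B]{FHT}.

\begin{thm}[Ferrer, Hern\'andez and T\'arrega]\label{fht}
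If $X$ is a \v Cech-complete group and $K$ is a compact group, then each non-equicontinuous set $G\subseteq CHom(X,K)$ has a countably infinite subset $L$ whose closure in $K^X$ is canonically homeomorphic to $\beta L$.
\end{thm}

This raises three questions. How large can $L$ be? Which functions on $L$ are close to evaluations at single points? Which hypotheses on the two groups are needed? For the last question the natural candidate is the Baire property of $X$. Indeed, the equicontinuity theorem of Corson and Glicksberg \cite{CG} holds for hereditarily Baire groups, and pointwise compact sets of characters of a totally bounded Baire group are finite \cite{FHST}.

All spaces below are Tychonoff.

\begin{defn}
In the Banach-Mazur game on a space $X$, players I and II alternately choose nonempty open sets $B_0\supseteq A_0\supseteq B_1\supseteq A_1\supseteq\cdots$, and II wins if their intersection is nonempty. The space is \emph{Choquet} if II has a winning strategy. It is Baire if and only if I has no winning strategy \cite[8.11]{Kechris}.
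\end{defn}

\v Cech-complete spaces, pseudocompact spaces and arbitrary products of such spaces are Choquet.

\begin{defn}[\cite{FHT}]
Let $(M,d)$ be a metric space. A set $G\subseteq C(X,M)$ is a \emph{$\mathfrak B$-family with constant $\epsilon>0$} if it is relatively compact in $M^X$ and there is a nonempty open $W\subseteq X$ such that the sets $\{g\in G:\diam g(W')\ge\epsilon\}$, with $W'\subseteq W$ nonempty and open, have the finite intersection property.
\end{defn}

In \cite[Theorem A]{FHT}, interpolation sets are found in those $\mathfrak B$-families on a \v Cech-complete space that factor through a quasi-open map into a separable metrizable space. Our first result removes the factorization hypothesis.

\begin{thmx}\label{A}
Let $X$ be a Choquet space, let $G\subseteq C(X,M)$ be a $\mathfrak B$-family with constant $\epsilon$, and let $\delta>0$. There are $m_0,m_1\in M$ with $d(m_0,m_1)\ge\epsilon-2\delta$, distinct $g_n\in G$ $(n<\omega)$ and a set $\Delta\subseteq X$ such that, for each $\sigma\in2^\omega$, some $x\in\Delta$ satisfies $d(g_n(x),m_{\sigma(n)})<\delta$ for all $n$. If $X$ is \v Cech-complete, $\Delta$ can be taken compact.
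\end{thmx}

\begin{defn}
Let $X,H$ be topological groups, $V$ a neighbourhood of $e_H$, $S$ a subgroup of $H$, and $L\subseteq CHom(X,H)$.
\begin{enumerate}[(a)]
\item $L$ is \emph{$V$-equicontinuous} if there is a neighbourhood $U$ of $e_X$ with $g(U)\subseteq V$ for all $g\in L$.
\item $L$ is \emph{$(S,V)$-Kronecker on $\Delta\subseteq X$} if for every map $\varphi\colon L\to S$ there is $x\in\Delta$ with $g(x)\in\varphi(g)V$ for all $g\in L$.
\end{enumerate}
\end{defn}

Our main result follows. Here \emph{complete} refers to the two-sided uniformity. Every topological group has a completion in this sense \cite{AT}.

\begin{thmx}\label{B}
Let $\kappa$ be an infinite cardinal and $X$ a topological group. Assume either that $X$ is \v Cech-complete, or that $X$ is Choquet and $\kappa=\omega$. Let $H$ be a complete topological group and let $G\subseteq CHom(X,H)$ be relatively compact in $H^X$. The following are equivalent.
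\begin{enumerate}[(a)]
\item For some neighbourhood $V_0$ of $e_H$, the set $G$ is not a union of fewer than $\kappa$ sets that are $V_0$-equicontinuous.
\item There is a compact subgroup $S\ne\{e_H\}$ of $H$ such that, for all neighbourhoods $U$ of $e_X$ and $V$ of $e_H$, some $L\subseteq G$ with $|L|=\kappa$ is $(S,V)$-Kronecker on a set $\Delta\subseteq U$, which is compact if $X$ is \v Cech-complete.
\end{enumerate}
\end{thmx}

For $\kappa=\omega$, condition (a) says just that $G$ is not equicontinuous. In the language of Theorem \ref{fht} we obtain the following.

\begin{thmx}\label{Cc}
Let $X,H$ be topological groups and let $G\subseteq CHom(X,H)$ be relatively compact in $H^X$.
\begin{enumerate}[(i)]
\item If $X$ is Choquet and $G$ is not equicontinuous, then $G$ contains a countably infinite set $L$ whose closure is canonically homeomorphic to $\beta L$.
\item If $X$ is \v Cech-complete, $H$ is a Lie group, and $G$ is not a union of fewer than $\kappa\ge\omega$ equicontinuous sets, then $G$ contains a set $L$ of cardinality $\kappa$ whose closure is canonically homeomorphic to $\beta L$.
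\end{enumerate}
\end{thmx}

For $K=\U(d)$, the interpolation obtained in \cite{FHT} is by arbitrary continuous functions on $K^X$. Harmonic analysis asks for more.

\begin{defn}[cf.\ \cite{HR}]
A set $E$ of pairwise inequivalent irreducible unitary representations of a compact group $X$ is an \emph{$I_0$-set with constant $C$} if, whenever $(M_\pi)_{\pi\in E}$ are operators of norm at most $1$ on the corresponding spaces, there is a discrete measure $\mu$ on $X$ with $\|\mu\|\le C$ and $\pi(\mu):=\int\pi\,d\mu=M_\pi$ for all $\pi\in E$.
\end{defn}

Hutchinson \cite{Hut} obtained infinite Sidon sets, for which $\mu$ need not be discrete, from infinite sets of bounded degree. For connected groups, infinite Sidon sets contain infinite $I_0$-sets; see \cite{HR,GH08}. The next theorem needs no connectedness and preserves cardinality. Its case $d=1$ contains van Douwen's theorem.

\begin{thmx}\label{D}
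Let $X$ be any compact group and let $E$ be an infinite set of pairwise inequivalent irreducible representations of $X$ of degree at most $d$. Then $E$ contains an $I_0$-set of cardinality $|E|$ with constant $16d^2$.
\end{thmx}

Finally, we answer the question about Baire groups. As usual, $\mathfrak d$ is the least number of compact sets that cover $\omega^\omega$. The equality $\mathfrak d=\fc$ follows from Martin's axiom.

\begin{thmx}\label{E}
\leavevmode
\begin{enumerate}[(i)]
\item There is a dense Baire subgroup $X$ of $\Z_2^\omega$ on which the coordinate characters form a non-equicontinuous set having no infinite subset $L$ with closure canonically homeomorphic to $\beta L$.
\item If $\mathfrak d=\fc$, there is a dense, hereditarily Baire subgroup $X$ of $\T$ such that no infinite $L\subseteq\Z=CHom(X,\T)$ has closure canonically homeomorphic to $\beta L$.
\item If $X$ is a metrizable Baire group, $H$ is a topological group, and $G\subseteq CHom(X,H)$ is relatively compact in $H^X$ and not equicontinuous, then $\overline G$ maps continuously onto $[0,1]^{\omega_1}$. In particular, $\overline G$ has uncountable tightness.
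\end{enumerate}
\end{thmx}

We do not know whether the assumption $\mathfrak d=\fc$ can be dropped from (ii).

The tree construction in Section 2 is the classical one for independent sequences, which originates with Rosenthal \cite{Ros} and is also used in \cite{FHT}. The group $S$ is an analogue of the separating space of automatic continuity theory. The construction for Theorem \ref{E}(i) adapts that of Haydon's Boolean algebra \cite{Haydon}.

\section{Interpolation sets in topological spaces}

We write $G(W)=\bigcup_{g\in G}g(W)$, and $B(F,\delta)$ for the open $\delta$-neighbourhood of $F$. When an ultrafilter $\cU$ on $G$ has been fixed, \emph{almost all $g$} means all $g$ in some member of $\cU$.

\begin{lem}\label{local}
Let $X$ be a Baire space, $\rho$ a continuous pseudometric on a space $M$, and $G\subseteq C(X,M)$ relatively compact in $M^X$. For every $\delta>0$, each nonempty open $W\subseteq X$ contains a nonempty open $W'$ such that $G(W')\subseteq B(F,\delta)$ for some finite $F\subseteq M$.
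\end{lem}

\begin{proof}
Suppose not. Let player I start with $B_0=W$. When II has played $A_n$, player I picks $g_n\in G$ and $m_n\in g_n(A_n)$ with $\rho(m_n,m_i)\ge\delta$ for all $i<n$, and plays
\[B_{n+1}=A_n\cap g_n^{-1}(B(m_n,\delta/3)).\]
As $X$ is Baire, in some such play there is a point $x\in\bigcap_nB_n$. The points $g_n(x)$ are then $\delta/3$-separated, although $G(x)$ is relatively compact.
\end{proof}

\begin{lem}\label{tree}
Let $W$ be a nonempty open subset of a Choquet space $X$, let $\cU$ be a free ultrafilter on $G\subseteq C(X,M)$, and let $O_0,\dots,O_{m-1}$ be open in $M$. Assume that, for every nonempty open $W'\subseteq W$ and every $i<m$, the set $g(W')$ meets $O_i$ for almost all $g$.

Then there are distinct $g_n\in G$ and a set $\Delta\subseteq W$ such that, for each $\sigma\in m^\omega$, some $x\in\Delta$ satisfies $g_n(x)\in O_{\sigma(n)}$ for all $n$. If $X$ is \v Cech-complete, $\Delta$ can be taken compact.
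\end{lem}

\begin{proof}
Fix a winning strategy for II. We define nonempty open sets $B_t\supseteq A_t$ for $t\in m^{<\omega}$, where $A_t$ is always the answer of the strategy to the moves $B_{t|0},B_{t|1},\dots,B_t$. Start with $\overline{B_\emptyset}\subseteq W$.

Suppose that level $n$ has been defined. Almost all $g$ are different from $g_0,\dots,g_{n-1}$ and satisfy $g(A_t)\cap O_i\ne\emptyset$ for the finitely many pairs $t\in m^n$, $i<m$. Let $g_n$ be such a function, and choose nonempty open sets $B_{ti}\subseteq A_t\cap g_n^{-1}(O_i)$.

For each $\sigma\in m^\omega$ there is a point $x_\sigma\in\bigcap_nB_{\sigma|n}$, and $g_n(x_\sigma)\in O_{\sigma(n)}$ for all $n$. Thus $\Delta=\{x_\sigma:\sigma\in m^\omega\}$ will do.

If $X=\bigcap_nD_n$ with $D_n$ open in $\beta X$, we also arrange, by regularity, that $\overline{B_t}^{\beta X}\subseteq D_{|t|}$. Then $\bigcap_n\bigcup_{|t|=n}\overline{B_t}^{\beta X}$ is a compact subset of $W$ that contains every $x_\sigma$, and we take it as $\Delta$.
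\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Let $W$ be as in the definition of a $\mathfrak B$-family. Choose an ultrafilter $\cU$ on $G$ such that, for each nonempty open $W'\subseteq W$, we have $\diam g(W')\ge\epsilon$ for almost all $g$. It is free, because each $g$ is continuous. By Lemma \ref{local} we may shrink $W$ so that $G(W)\subseteq B(F,\delta)$ with $F$ finite.

If there are $p\in F$ and a nonempty open $W'\subseteq W$ such that $g(W')$ misses $B(p,\delta)$ for almost all $g$, replace $W$ by $W'$ and delete $p$ from $F$. This preserves the property that $g(W)\subseteq B(F,\delta)$ for almost all $g$. After finitely many steps no deletion is possible, so the balls $B(p,\delta)$, $p\in F$, satisfy the hypothesis of Lemma \ref{tree}.

Since $\diam g(W)\ge\epsilon$ for almost all $g$, there are $m_0,m_1\in F$ with $d(m_0,m_1)\ge\epsilon-2\delta$. Apply Lemma \ref{tree} to the balls around these two points.
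\end{proof}

\section{Interpolation sets in topological groups}

In the next two statements $X$ is a Baire group, $H$ is a complete group, and $G\subseteq CHom(X,H)$ is relatively compact in $H^X$. We write $e$ for both neutral elements, and $V^n$ for the set of products of $n$ elements of $V$.

\begin{lem}\label{bounded}
For each neighbourhood $V$ of $e$ in $H$ there are a symmetric neighbourhood $U$ of $e$ in $X$ and a finite set $F\subseteq H$ with $G(U)\subseteq FV$.
\end{lem}

\begin{proof}
Take a continuous left-invariant pseudometric on $H$ with $B(e,2)\subseteq V$. By Lemma \ref{local}, $G(W)\subseteq F_0B(e,1)$ for some nonempty open $W$ and finite $F_0$. Fix $x\in W$. The set $G(x^{-1})F_0$ is relatively compact, so it lies in $FB(e,1)$ for a finite $F$. Hence $G(x^{-1}W)\subseteq FB(e,2)$. Take a symmetric $U\subseteq x^{-1}W$.
\end{proof}

Call a filter base $\cN$ on $X$ \emph{admissible} if every neighbourhood of $e$ contains a member of $\cN$ and, for all $N\in\cN$ and $x\in X$, there is $N'\in\cN$ with $N'(N')^{-1}\cup xN'x^{-1}\subseteq N$.

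\begin{prop}\label{key}
Let $\cN$ be admissible, let $\cU$ be an ultrafilter on $G$, and let $f=\lim_\cU g\in H^X$. Let $S$ be the set of those $h\in H$ such that, for every $N\in\cN$ and every neighbourhood $P$ of $h$, the set $g(N)$ meets $P$ for almost all $g$. Then:
\begin{enumerate}[(i)]
\item $S$ is a compact subgroup of $H$ normalized by $f(X)$.
\item For each open $O\supseteq S$ there is $N\in\cN$ with $g(N)\subseteq O$ for almost all $g$.
\item Let $U$ and $V$ be open neighbourhoods of $e$ in $X$ and $H$. There is $N_0\in\cN$ with $N_0\subseteq U$ such that, for each $N\in\cN$, almost all $g$ satisfy
\begin{equation}\label{star}
g(Nx)\cap sV^2\ne\emptyset\qquad\text{for all }x\in N_0\text{ and all }s\in S.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) Clearly $S$ is closed and contains $e$. Let $h_1,h_2\in S$, let $N\in\cN$, and let $P$ be a neighbourhood of $h_1h_2^{-1}$. Choose neighbourhoods $P_j$ of $h_j$ with $P_1P_2^{-1}\subseteq P$, and $N'\in\cN$ with $N'(N')^{-1}\subseteq N$. For almost all $g$, the set $g(N')$ meets both $P_1$ and $P_2$, so $g(N)$ meets $P$. Thus $S$ is a subgroup. The same argument, using $xN'x^{-1}\subseteq N$ and $g(x)\to f(x)$, gives $f(x)Sf(x)^{-1}\subseteq S$.

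With the notation of Lemma \ref{bounded}, $S\subseteq\overline{FV}\subseteq FV^2$. So the symmetric set $S$ is precompact for the left and right uniformities. Being closed in $H$, it is compact.

(ii) Suppose not. Then the sets
\[\{(g,x)\in E\times N:g(x)\notin O\}\qquad(E\in\cU,\ N\in\cN)\]
are nonempty and form a filter base on $G\times X$. Extend it to an ultrafilter $\mathcal W$, whose first projection is $\cU$. Let $\mathcal V$ be the image of $\mathcal W$ under $(g,x)\mapsto g(x)$.

For $V,U,F$ as in Lemma \ref{bounded}, the symmetric set $G(U)$ belongs to $\mathcal V$. Hence $\mathcal V$ contains a left translate of $V$ and a right translate of $V^{-1}$. So $\mathcal V$ is Cauchy on both sides and converges to some $h\in H\setminus O$. If $N\in\cN$ and $P$ is a neighbourhood of $h$, then $\{(g,x):x\in N,\ g(x)\in P\}\in\mathcal W$. Projecting to $G$, we see that $h\in S\subseteq O$, a contradiction.

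(iii) By (ii), choose $N_0\in\cN$ with $N_0\subseteq U$ and $g(N_0)\subseteq SV$ for almost all $g$. As $S$ is compact, there is a symmetric open neighbourhood $V'$ of $e$ with $t^{-1}(V')^2t\subseteq V$ for all $t\in S$. Choose $h_1,\dots,h_r\in S$ with $S\subseteq\bigcup_jh_jV'$.

Fix $N\in\cN$. Almost all $g$ satisfy $g(N_0)\subseteq SV$ and $g(N)\cap h_jV'\ne\emptyset$ for all $j$. For such a $g$, the set $g(N)$ meets $h(V')^2$ for every $h\in S$. Given $x\in N_0$ and $s\in S$, write $g(x)=tv$ with $t\in S$ and $v\in V$, and take $y\in N$ with $g(y)\in st^{-1}(V')^2$. Then $g(yx)\in st^{-1}(V')^2tv\subseteq sV^2$.
\end{proof}

We include the following standard facts with their short proofs.

\begin{lem}\label{cech}
Let $X$ be a \v Cech-complete group and $\kappa>\omega$. Every neighbourhood of $e$ contains a compact $G_\delta$ subgroup. A compact set that is an intersection of fewer than $\kappa$ open subsets of $X$ has a base of neighbourhoods of cardinality less than $\kappa$.
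\end{lem}

\begin{proof}
An open neighbourhood of $e$ is a $G_\delta$ in $\beta X$, so it contains a compact set $Z=\bigcap_nO_n$ with $O_n$ open in $X$ and $e\in Z$. Choose symmetric open neighbourhoods $U_n\subseteq O_n$ of $e$ with $U_{n+1}^2\subseteq U_n$. Then $\bigcap_nU_n$ is a closed $G_\delta$ subgroup contained in $Z$.

A set as in the second assertion is also an intersection of fewer than $\kappa$ open subsets of $\beta X$. It is therefore the intersection of fewer than $\kappa$ of its closed neighbourhoods in $\beta X$. By compactness, the finite intersections of these form a base.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
$(a)\Rightarrow(b)$. We may assume that $V_0$, $U$ and $V$ are open. The subsets of $G$ that are unions of fewer than $\kappa$ $V_0$-equicontinuous sets form a proper ideal $\mathcal I$, which contains all sets of cardinality less than $\kappa$. Let $\cU$ be an ultrafilter on $G$ disjoint from $\mathcal I$.

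If $\kappa=\omega$, let $\cN$ consist of the open neighbourhoods of $e$. If $\kappa>\omega$, let $\cN$ consist of the compact subgroups of $X$ that are intersections of fewer than $\kappa$ open sets. In both cases $\cN$ is admissible. Let $S$ be the group of Proposition \ref{key}.

For each $N\in\cN$ we have $\{g\in G:g(N)\subseteq V_0\}\in\mathcal I$. This is clear if $\kappa=\omega$. If $\kappa>\omega$, this set is the union of the sets $\{g:g(O)\subseteq V_0\}$, where $O$ runs over the base of neighbourhoods of $N$ given by Lemma \ref{cech}. By Proposition \ref{key}(ii), it follows that $S\not\subseteq V_0$. In particular $S\ne\{e\}$.

Choose a symmetric open neighbourhood $V_1$ of $e$ with $V_1^4\subseteq V$, and $s_0,\dots,s_{m-1}\in S$ with $S\subseteq\bigcup_is_iV_1$. Put $O_i=s_iV_1^2$. If $s\in s_iV_1$, then $\overline{O_i}\subseteq s_iV_1^3\subseteq sV$. So it suffices to find distinct $g_\alpha\in G$ $(\alpha<\kappa)$ and a set $\Delta\subseteq U$, compact if $X$ is \v Cech-complete, such that
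\begin{equation}\label{goal}
\text{for each }\sigma\in m^\kappa\text{ some }x\in\Delta\text{ has }g_\alpha(x)\in\overline{O_{\sigma(\alpha)}}\text{ for all }\alpha<\kappa.
\end{equation}
Let $N_0\subseteq U$ be given by Proposition \ref{key}(iii) for $U$ and $V_1$.

\emph{Case $\kappa=\omega$.} Let $W'\subseteq N_0$ be nonempty and open, and let $x\in W'$. Applying \eqref{star} with $N=W'x^{-1}$, we see that $g(W')$ meets every $O_i$ for almost all $g$. Lemma \ref{tree} now gives \eqref{goal}.

\emph{Case $\kappa>\omega$.} Here $N_0$ is a compact subgroup, and we put $\Delta=N_0$. We choose the $g_\alpha$ recursively so that, for each map $\tau$ from a finite subset of $\kappa$ to $m$, the open set
\[W_\tau=\{x\in X:g_\beta(x)\in O_{\tau(\beta)}\text{ for all }\beta\in\operatorname{dom}\tau\}\]
meets $N_0$. By compactness of $N_0$, this implies \eqref{goal}.

At stage $\alpha$ there are at most $|\alpha|+\omega<\kappa$ such maps $\tau$ with domain contained in $\alpha$. For each of them pick $x_\tau\in W_\tau\cap N_0$ and a compact $G_\delta$ subgroup $N_\tau$ with $N_\tau x_\tau\subseteq W_\tau$. Then $N=N_0\cap\bigcap_\tau N_\tau$ belongs to $\cN$, and $Nx_\tau\subseteq W_\tau\cap N_0$ for every $\tau$. Almost all $g$ differ from every $g_\beta$, $\beta<\alpha$, and satisfy \eqref{star} for this $N$. Let $g_\alpha$ be one of them. Then $g_\alpha(W_\tau\cap N_0)$ meets $O_i$ for all $\tau$ and $i$, as required.

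$(b)\Rightarrow(a)$. Fix $s\in S\setminus\{e\}$ and a symmetric neighbourhood $V$ of $e$ with $s\notin V^3$. By (b), for every neighbourhood $U$ of $e$ the set $G(U)$ meets $sV$, which is disjoint from $V$. So $G$ is not $V$-equicontinuous, and this settles the case $\kappa=\omega$.

Let $\kappa>\omega$ and let $L\subseteq G$, with $|L|=\kappa$, be $(S,V)$-Kronecker on a compact set $\Delta$. It suffices to show that every $V$-equicontinuous $E\subseteq L$ is finite. Let $U$ be a neighbourhood of $e$ with $E(U)\subseteq V$. For $g\in E$ choose $x_g\in\Delta$ with $g(x_g)\in sV$ and $g'(x_g)\in V$ for all other $g'\in L$. If $E$ were infinite, compactness would give distinct $g,g'\in E$ with $x_{g'}^{-1}x_g\in U$. Then $g(x_g)\in g(x_{g'})V\subseteq V^2$, so $s\in V^3$, a contradiction.
\end{proof}

\begin{rem}\label{normal}
By Proposition \ref{key}(i), the group $S$ constructed above is normalized by $f(X)$ for some $f\in\overline G$.
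\end{rem}

\begin{lem}\label{lie}
If $H$ is a Lie group, there is a neighbourhood $V_0$ of $e$ such that every $V_0$-equicontinuous subset of $CHom(X,H)$ is equicontinuous.
\end{lem}

\begin{proof}
Let $V_0$ be a compact neighbourhood that contains no nontrivial subgroup. The compact sets $P_n=\{h:h^j\in V_0\text{ for }|j|\le n\}$ decrease to $\{e\}$, so each neighbourhood of $e$ contains one of them. If $E(U)\subseteq V_0$ and $U_n$ is a symmetric neighbourhood of $e$ with $U_n^n\subseteq U$, then $E(U_n)\subseteq P_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Cc}}]
Replacing $H$ by its completion changes neither $\overline G$ nor the equicontinuous subsets of $G$. Condition (a) of Theorem \ref{B} holds, with $\kappa=\omega$ in case (i), and by Lemma \ref{lie} in case (ii). Take $s\in S\setminus\{e\}$, a closed neighbourhood $V$ of $e$ with $V\cap sV=\emptyset$, and $L$ as in (b). For every $A\subseteq L$ there is $x\in X$ with $g(x)\in sV$ for $g\in A$ and $g(x)\in V$ for $g\in L\setminus A$. So disjoint subsets of $L$ have disjoint closures in the compact space $\overline L$. This means that $L$ is discrete and $\overline L=\beta L$.
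\end{proof}

The case $\kappa=\omega$ of the next statement is \cite[Theorem D]{FHT}.

\begin{cor}
Let $\Gamma$ be an abelian, locally quasiconvex, locally $k_\omega$ group. A subset of $\Gamma$ that is not a union of fewer than $\kappa\ge\omega$ precompact sets contains a set $L$ of cardinality $\kappa$ whose closure in the Bohr compactification is $\beta L$.
\end{cor}

\begin{proof}
The dual group $X=\widehat\Gamma$ is \v Cech-complete \cite{GGH}, and subsets of $\Gamma$ that are equicontinuous on $X$ are precompact \cite[proof of Theorem D]{FHT}. The Bohr compactification is the closure of $\Gamma$ in $\T^X$. Apply Theorem \ref{Cc}(ii).
\end{proof}

\begin{rem}
The following examples show the scope and the limits of these results.
\begin{enumerate}[(1)]
\item The group $\Z_2^{\omega_1}$ with its $G_\delta$-topology is Choquet. The coordinate characters are not equicontinuous, but every countable set of characters is. So Theorem \ref{Cc}(i) is out of reach of the reduction to a countable non-equicontinuous set used in \cite{FHT}.
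\item For uncountable $\kappa$, Choquet groups do not suffice. Let $X$ be the countably compact group of countably supported elements of $\Z_2^{\omega_1}$. An equicontinuous set of coordinate characters is finite, but every uncountable set of them has the trivial character in its closure.
\item Theorem \ref{Cc}(ii) fails for general compact targets. Let $X=H=\Z_2^\omega$ and $G=CHom(X,H)=(\widehat X)^\omega$. An equicontinuous subset of $G$ has finite projections to the factors $\widehat X$, so a diagonal argument shows that countably many such sets do not cover $G$. But $G$ has a countable network, and hence no uncountable discrete subset.
\end{enumerate}
\end{rem}

\section{$I_0$-sets in duals of compact groups}

We use the Ivanovskii-Kuz'minov theorem that every compact group is a continuous image of a Cantor cube $2^J$ (see \cite[Section 4.1]{AT}). The next lemma is a variant of Shanin's $\Delta$-system argument. The measure serves to handle cardinals of small cofinality.

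\begin{lem}\label{caliber}
Let $Y$ be a continuous image of a Cantor cube, $\nu$ a Radon probability measure on $Y$, and $p>0$. If $(O_i)_{i\in I}$ is an infinite family of open sets with $\nu(O_i)>p$, then some point belongs to $O_i$ for $|I|$ many indices $i$.
\end{lem}

\begin{proof}
Radon probability measures lift along continuous surjections between compact spaces, so we may assume that $Y=2^J$. By inner regularity we may also assume that $O_i$ is clopen and depends on a finite set $a_i\subseteq J$ of coordinates. Put $\kappa=|I|$. If $I=\omega$, then $\nu(\bigcap_n\bigcup_{i\ge n}O_i)\ge p$ and we are done.

Let $\lambda\le\kappa$ be regular and uncountable. By the $\Delta$-system lemma there are $I_\lambda\subseteq I$ of cardinality $\lambda$ and a finite set $r_\lambda$ such that $a_i\cap a_j=r_\lambda$ for distinct $i,j\in I_\lambda$. Shrinking $I_\lambda$, we may assume that all $O_i$, $i\in I_\lambda$, have the same projection to $2^{r_\lambda}$. Let $B_\lambda\subseteq Y$ be the preimage of this projection. Then $B_\lambda$ is clopen and $\nu(B_\lambda)>p$. For each $i\in I_\lambda$, any point of $B_\lambda$ can be moved into $O_i$ by changing only coordinates in $a_i\setminus r_\lambda$. If $\kappa$ is regular, take $\lambda=\kappa$ and make all these changes at once.

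Now let $\kappa$ be singular. Take a set of regular cardinals greater than $\operatorname{cf}\kappa$ that is cofinal in $\kappa$ and has order type $\operatorname{cf}\kappa$. By the cases already proved, it has a cofinal subset $\Lambda$ for which there is a point $y\in\bigcap_{\lambda\in\Lambda}B_\lambda$. The set $R=\bigcup_{\lambda\in\Lambda}r_\lambda$ has cardinality at most $\operatorname{cf}\kappa$.

For $\alpha<\kappa$ choose $\lambda_\alpha\in\Lambda$ with $\lambda_\alpha>|\alpha|$. Recursively choose distinct $i_\alpha\in I_{\lambda_\alpha}$ such that $b_\alpha=a_{i_\alpha}\setminus r_{\lambda_\alpha}$ misses $R\cup\bigcup_{\beta<\alpha}b_\beta$. This is possible because the latter set has cardinality less than $\lambda_\alpha$, while the sets $a_i\setminus r_{\lambda_\alpha}$, $i\in I_{\lambda_\alpha}$, are pairwise disjoint. Changing $y$ suitably on each $b_\alpha$ gives a point of $\bigcap_{\alpha<\kappa}O_{i_\alpha}$.
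\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{D}}]
Put $\kappa=|E|$. Passing to a subset of the same cardinality and decreasing $d$, we may assume that $E\subseteq CHom(X,\U(d))$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert-Schmidt norm, and $\mathcal H$ for the Hilbert space $(M_d(\C),\|\cdot\|_2)$.

\emph{Step 1: a common spanning tuple.} Let $k=16d^4$. For a homomorphism $g\colon X\to\U(d)$ and $\mathbf x=(x_1,\dots,x_k)\in X^k$, define an operator on $\mathcal H$ by
\[T_{g,\mathbf x}(M)=\frac dk\sum_{j=1}^k\Tr\bigl(Mg(x_j)^*\bigr)\,g(x_j).\]
Let $g\in E$ and give $X^k$ its Haar measure. Then $T_{g,\mathbf x}$ is an average of $k$ independent random operators on $\mathcal H$. Each has Hilbert-Schmidt norm $d^2$, and has mean $\mathrm{Id}$ by Schur's orthogonality relations. Hence $\int\|T_{g,\mathbf x}-\mathrm{Id}\|_2^2\,d\mathbf x\le d^4/k=1/16$. So the open set $\{\mathbf x:\|T_{g,\mathbf x}-\mathrm{Id}\|<1/2\}$ has measure at least $3/4$. By Lemma \ref{caliber}, there are $\mathbf x\in X^k$ and $G\subseteq E$ with $|G|=\kappa$ such that
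\begin{equation}\label{span}
\|T_{g,\mathbf x}-\mathrm{Id}\|\le1/2\qquad\text{for all }g\in\overline G.
\end{equation}
In particular $g(x_1),\dots,g(x_k)$ span $M_d(\C)$ for every $g\in\overline G$.

\emph{Step 2: scalar functions.} The characters $\Tr g$, $g\in G$, are orthonormal in $L^2(X)$. By the Arzel\`a-Ascoli theorem, equicontinuous subsets of $G$ are therefore finite. By Lemma \ref{lie}, Theorem \ref{B} applies. It gives a closed subgroup $S\ne\{I\}$ of $\U(d)$, which by Remark \ref{normal} is normalized by $f(X)$ for some $f\in\overline G$.

The space of $S$-fixed vectors is a proper subspace of $\C^d$ invariant under $f(X)$. Since $f(X)$ spans $M_d(\C)$, this space is zero. Thus $\int_Ss\,ds=0$. By Carath\'eodory's theorem there is a finite convex combination $\sum_lt_ls_l=0$ with $s_l\in S$.

Put $\eta=1/(32d^2)$ and $V=\{u\in\U(d):\|u-I\|<\eta\}$. Let $L\subseteq G$, with $|L|=\kappa$, be $(S,V)$-Kronecker on $X$. Given $A\subseteq L$, choose $y_l\in X$ such that $g(y_l)$ is within $\eta$ of $I$ for $g\in A$, and within $\eta$ of $s_l$ for $g\in L\setminus A$. The probability measure $\mu_A=\sum_lt_l\delta_{y_l}$ satisfies
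\[\|g(\mu_A)-1_A(g)I\|\le\eta\qquad(g\in L).\]
Every function $L\to[0,1]$ is uniformly within $\eta$ of a finite convex combination of indicator functions. Splitting a complex function into four nonnegative parts, we obtain, for each bounded $c\colon L\to\C$, a finitely supported measure $\mu_c$ with
\[\|\mu_c\|\le4\|c\|_\infty,\qquad\|g(\mu_c)-c(g)I\|\le8\eta\|c\|_\infty\qquad(g\in L).\]

\emph{Step 3: matrices.} Let $\|M_g\|\le1$ for $g\in L$. By \eqref{span}, $M_g=\sum_jc_j(g)g(x_j)$, where
\[c_j(g)=\frac dk\Tr\bigl(T_{g,\mathbf x}^{-1}(M_g)\,g(x_j)^*\bigr),\qquad|c_j(g)|\le\frac dk\cdot2\sqrt d\cdot\sqrt d=\frac{2d^2}k.\]
The finitely supported measure $\mu=\sum_j\mu_{c_j}*\delta_{x_j}$ satisfies $\|\mu\|\le8d^2$ and $\|g(\mu)-M_g\|\le16d^2\eta=1/2$ for all $g\in L$. Repeat the construction with the errors and sum the resulting geometric series. This gives a discrete measure of norm at most $16d^2$ that interpolates $(M_g)_{g\in L}$ exactly.
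\end{proof}

\section{Interpolation sets in Baire groups}

Recall that if $\overline L$ is canonically homeomorphic to $\beta L$, then the two parts of any partition of $L$ have disjoint closures.

\begin{proof}[\textbf{Proof of Theorem \ref{E}}]
(i) Identify $\Z_2^\omega$ with $\mathcal P(\omega)$ under symmetric difference. Enumerate its dense $G_\delta$ subsets as $(D_\alpha)_{\alpha<\fc}$, and the infinite subsets of $\omega$ as $(L_\alpha)_{\alpha<\fc}$. Fix an almost disjoint family $\mathcal A$ of $\fc$ infinite subsets of $\omega$.

We build an increasing chain of Boolean subalgebras $\fA_\alpha\subseteq\mathcal P(\omega)$, with $|\fA_\alpha|\le|\alpha|+\omega$, and sets $B_\alpha\subseteq L_\alpha$, such that $\fA_{\alpha+1}$ meets $D_\alpha$ and
\begin{equation}\label{trace}
a\cap L_\beta\ne B_\beta\qquad\text{for all }a\in\fA_\alpha\text{ and }\beta<\alpha.
\end{equation}
Start with the finite and cofinite sets, and take unions at limit stages.

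Given $\fA_\alpha$, choose $B_\alpha\subseteq L_\alpha$ that is not the trace on $L_\alpha$ of a member of $\fA_\alpha$. This is possible since $|\fA_\alpha|<\fc$. As $D_\alpha$ is comeager, there are a partition of $\omega$ into finite intervals $I_n$ and sets $y_n\subseteq I_n$ such that $x\in D_\alpha$ whenever $x\cap I_n=y_n$ for infinitely many $n$ \cite[Section 5]{Blass}. Thus $x_A=\bigcup_{n\in A}y_n$ belongs to $D_\alpha$ for all $A\in\mathcal A$.

We claim that, for some $A\in\mathcal A$, the algebra generated by $\fA_\alpha$ and $x_A$ can serve as $\fA_{\alpha+1}$. Otherwise, for each $A$ there are $\beta\le\alpha$ and $a,b\in\fA_\alpha$ with
\[L_\beta\cap\bigl((a\cap x_A)\cup(b\setminus x_A)\bigr)=B_\beta.\]
There are fewer than $\fc$ triples $(\beta,a,b)$, so one triple works for two distinct sets $A,A'$. The set $z=x_A\cap x_{A'}$ is finite, and so belongs to $\fA_\alpha$. Within $L_\beta$, the set $B_\beta$ agrees with $a$ on $z$, and with $b$ off $z$. So $B_\beta$ is the trace of $(a\cap z)\cup(b\setminus z)\in\fA_\alpha$, a contradiction. This completes the recursion.

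Let $X=\bigcup_{\alpha<\fc}\fA_\alpha$. It is a dense subgroup that meets every dense $G_\delta$ set. So it is nonmeager in itself and, being a topological group, is Baire. The coordinate characters $\chi_n$ are not equicontinuous, since $\{n\}\to\emptyset$ and $\chi_n(\{n\})=1$.

Suppose that $\{\chi_n:n\in B_\alpha\}$ and $\{\chi_n:n\in L_\alpha\setminus B_\alpha\}$ had disjoint closures in $\Z_2^X$. Then a clopen set, depending on finitely many elements of $X$, would separate them. A Boolean combination $a\in X$ of these elements would satisfy $a\cap L_\alpha=B_\alpha$, contrary to \eqref{trace}.

\medskip
(ii) Say that a tuple $(x_1,\dots,x_k)$ in $\T$ \emph{$\delta$-splits} a pair $(A,B)$ of subsets of $\Z$ if $\max_j|x_j^a-x_j^b|\ge\delta$ for all $a\in A$ and $b\in B$. A subset of $\T$ \emph{splits} the pair if one of its tuples $\delta$-splits it for some rational $\delta>0$. We need three observations.
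\begin{itemize}
\item If $A$ and $B$ have disjoint closures in $\T^X$, then $X$ splits $(A,B)$, by compactness.
\item If a subgroup splits a pair, so does any generating set of it.
\item For fixed $\delta$, a fixed tuple $\delta$-splits only finitely many partitions of a given set, because $\T^k$ is totally bounded.
\end{itemize}

Enumerate the infinite subsets of $\Z$ as $(L_\alpha)_{\alpha<\fc}$. Enumerate the countably infinite subsets of $\T$ without isolated points as $(Q_\alpha)_{\alpha<\fc}$, each appearing cofinally often. We build increasing subgroups $X_\alpha$ of $\T$, with $|X_\alpha|\le|\alpha|+\omega$, and partitions $(A_\alpha,B_\alpha)$ of $L_\alpha$, such that $X_\alpha$ does not split $(A_\beta,B_\beta)$ for $\beta<\alpha$. Start with the roots of unity, and take unions at limit stages.

Given $X_\alpha$, the third observation yields a partition $(A_\alpha,B_\alpha)$ of $L_\alpha$ that it does not split. If $Q_\alpha\not\subseteq X_\alpha$, put $X_{\alpha+1}=X_\alpha$. Otherwise let $P=\overline{Q_\alpha}\setminus Q_\alpha$. For each $\beta\le\alpha$, rational $\delta>0$ and tuple $\mathbf x$ in $X_\alpha$, the set
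\[\{z\in\overline{Q_\alpha}:(\mathbf x,z)\ \delta\text{-splits }(A_\beta,B_\beta)\}\]
is a compact subset of $P$. There are fewer than $\fc=\mathfrak d$ of these sets.

The space $P$ is Polish. It is not $\sigma$-compact, since $Q_\alpha$ is not completely metrizable. By a theorem of Hurewicz \cite[7.10]{Kechris}, $P$ contains a closed copy of $\omega^\omega$. So some $z\in P$ lies in none of the above sets, and we let $X_{\alpha+1}$ be generated by $X_\alpha$ and $z$. By the second observation, the recursion continues.

The group $X=\bigcup_\alpha X_\alpha$ splits none of the pairs $(A_\alpha,B_\alpha)$. As $\operatorname{cf}\fc>\omega$, each countable subset of $X$ lies in some $X_\alpha$, so $X$ contains no closed copy of the rationals. For separable metrizable spaces this is equivalent to being hereditarily Baire, again by a theorem of Hurewicz \cite[Section 21]{Kechris}.

\medskip
(iii) We may assume that $H$ is complete. Take $\cU$, $\cN$ and $S\ne\{e\}$ as in the proof of Theorem \ref{B} with $\kappa=\omega$; their construction used only the Baire property. Fix $s\in S\setminus\{e\}$. Choose an open neighbourhood $V$ of $e$ and a continuous $\psi\colon H\to[0,1]$ with $\psi=0$ on $O_0=V^2$ and $\psi=1$ on $O_1=sV^2$. Let $N_0$ be given by Proposition \ref{key}(iii), and let $(U_n)$ be a decreasing base of open neighbourhoods of $e$ in $X$.

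Let $G_n$ be the set of those $g\in G$ that satisfy \eqref{star} with $N=U_n$. These sets are nonempty and decreasing. Call $E\subseteq G$ \emph{large} if it meets every $G_n$. If $E$ is large, $n<\omega$ and $i<2$, then the open set $N_0\cap\bigcup_{g\in E\cap G_n}g^{-1}(O_i)$ is dense in $N_0$. So, for comeager many $x\in N_0$, both sets $\{g\in E:g(x)\in O_i\}$ are large.

Since $N_0$ is Baire, we can recursively choose $x_\alpha\in N_0$ $(\alpha<\omega_1)$ such that
\[\{g\in G:g(x_\alpha)\in O_{\tau(\alpha)}\text{ for all }\alpha\in\operatorname{dom}\tau\}\]
is large for every map $\tau$ from a finite subset of $\omega_1$ to $2$. Indeed, only countably many large sets have to be considered at each stage.

The image of the compact set $\overline G$ under $f\mapsto(\psi(f(x_\alpha)))_{\alpha<\omega_1}$ therefore contains $2^{\omega_1}$. So a closed subset of $\overline G$ maps onto $2^{\omega_1}$, and hence onto $[0,1]^{\omega_1}$. By Tietze's theorem the latter map extends to $\overline G$. The last assertion follows because continuous surjections between compact spaces do not raise tightness.
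\end{proof}

\end{document}
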